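\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{Rem}[theo]{Remark}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\F}{\mathbb F_2}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}

\title[Connected components of T-manifolds]{On the number of connected components of T-manifolds of large codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how many connected components a T-manifold of dimension $m$ can have per unit of lattice volume of its Newton polytope. Over all lattice polytopes of dimension $n$, we show that the supremum is
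$\frac{\lceil m/2\rceil+1}{(m+2)!}n^m+O(n^{m-1})$, for every fixed $m$.

For T-surfaces with a smooth Newton polytope, we lower the leading term of Pasquereau's bound from $7n^2/60$ to $n^2/16$. We also construct T-surfaces of large degree in $\mathbb RP^n$ reaching two thirds of this value.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Combinatorial patchworking, due to Viro \cite{Viro}, builds a piecewise linear hypersurface from a triangulated lattice polytope with signs at its vertices. For convex unimodular triangulations, Renaudineau and Shaw \cite{RS} bounded the Betti numbers of this hypersurface by Hodge numbers, and Chenal \cite{Chenal} studied the equality case for the number $b_0$ of connected components.

Replacing the signs by a real phase structure produces T-manifolds of any codimension. Brugall\'e, L\'opez de Medrano and Rau \cite{BLR} extended the Hodge bounds to this setting. Let $\Delta$ be a smooth polytope of dimension $n$ and lattice volume $\Vol(\Delta)$, and let $X_d$ be a T-manifold of dimension $m$ with Newton polytope $d\Delta$. As computed in \cite[Section 4.3]{Pas}, their bound gives
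\begin{equation}\label{hodge}
\limsup_{d\to\infty}\frac{b_0(X_d)}{\Vol(d\Delta)}\le \frac{(n-m)!}{n!}{n\brace n-m}=\frac{n^m}{2^m\,m!}+O(n^{m-1}).
\end{equation}
In the whole text $n>m\ge1$, and implied constants depend only on $m$.

By counting cells, Pasquereau improved on \eqref{hodge} for curves and surfaces of large codimension.

\begin{theo}[{\cite[Sections 4.2 and 4.3]{Pas}}]\label{pas}
Let $\Delta$ be a smooth lattice polytope of dimension $n$. T-curves and T-surfaces with Newton polytope $\Delta$ satisfy, respectively,
\[ b_0(X)\le\frac{n+1}{3}\Vol(\Delta)\quad\text{and}\quad b_0(X)\le\frac{7n^2+5n+12}{60}\Vol(\Delta).\]
\end{theo}

The introduction of \cite{Pas} has the denominator $30$; we quote the stronger statement from the body of that paper.

The patchworking construction makes sense on any lattice polytope with a unimodular triangulation. We keep the name T-manifold in this generality, although singular points may occur over the singular faces. Our main result gives the optimal leading term in every dimension.

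\begin{theo}\label{main}
Every T-manifold $X$ of dimension $m$ whose Newton polytope $\Delta$ is a lattice polytope of dimension $n$ satisfies
\[ b_0(X)\le\left(\frac{\lceil m/2\rceil+1}{(m+2)!}\,n^m+O(n^{m-1})\right)\Vol(\Delta).\]
For all $n>m$, some T-manifold attains this bound up to the error term.
\end{theo}

The optimal leading terms are thus $n/3$ for curves, $n^2/12$ for surfaces and $n^3/40$ for threefolds. Our extremal polytopes are not smooth. For surfaces they cannot be, by the second of the following explicit bounds.

\begin{theo}\label{explicit}
Let $\Delta$ be a lattice polytope of dimension $n\ge3$.
\begin{itemize}
\item Every T-curve $X$ with Newton polytope $\Delta$ has
\[ b_0(X)\le\frac{2n+1}{6}\Vol(\Delta).\]
\item If $\Delta$ is smooth, every T-surface $X$ with Newton polytope $\Delta$ has
\[ b_0(X)\le\frac{3n^2+7n+28}{48}\Vol(\Delta).\]
\end{itemize}
\end{theo}

Both bounds improve Theorem \ref{pas} for all $n\ge4$. The leading term $n^2/16$ is half of the one in \eqref{hodge}. In the other direction, we have the following family in projective space, where $\Delta_n$ is the standard simplex.

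\begin{theo}\label{proj}
There are T-manifolds $X_d$ of dimension $m$ with Newton polytope $d\Delta_n$ such that
\[ \liminf_{d\to\infty}\frac{b_0(X_d)}{d^n}\ge\frac{n^m}{2^m(m+1)!}-O(n^{m-1}).\]
\end{theo}

Among smooth polytopes, the best leading coefficient therefore lies in $[\frac14,\frac13]$ for curves and in $[\frac1{24},\frac1{16}]$ for surfaces. We do not determine it.

Our proofs treat $b_0(X)$ as the dimension of the space of locally constant functions $X\to\F$. We bound this dimension with three tools. The first is a quadratic relation built from Minkowski weights \cite{FS}. The second is a random ordering, as in the Caro--Wei bound for independent sets. The third, needed for odd $m\geq 3$, is the Lefschetz theorem in characteristic $2$ of Papadakis and Petrotou \cite{PP,KX}, used in the manner of skeletal rigidity \cite{TWW}. The examples come from checkerboard colourings of arrangements (see \cite{Gru,KL}). They adapt the construction of F\"uredi and Pal\'asti \cite{FP}; related configurations in higher dimension appear in \cite{LS}.

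\subsubsection*{Organization of the paper}
\begin{itemize}
\item Section 2 recalls the definition of T-manifolds.
\item Section 3 describes their local structure in terms of coloured arrangements.
\item In Section 4, we prove Theorem \ref{explicit} and the upper bound for even $m$.
\item In Section 5, we prove the upper bound for odd $m\geq3$.
\item Section 6 contains the two constructions.
\end{itemize}

\section{T-manifolds and locally constant functions}

\subsection{Real phase structures}

We follow \cite{BLR,Pas}. Let $\Gamma$ be a unimodular triangulation, convex or not, of a full-dimensional lattice polytope $\Delta\subset\mathbb R^n$. It has $V=\Vol(\Delta)$ maximal simplices. We identify a simplex with its set of vertices, and call it \emph{interior} if it is not contained in $\partial\Delta$. Put $k=n-m$. The letter $\tau$ always denotes an $n$-simplex of $\Gamma$, and $\gamma$ a $k$-simplex. If $\ell(\gamma)$ is the number of $n$-simplices containing $\gamma$, then
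\begin{equation}\label{corners}
\sum_\gamma\ell(\gamma)=\binom{n+1}{m}V.
\end{equation}
A quantity is \emph{negligible} if it is $O(n^{m-1})V$.

The set of orthants is $\mathcal Q^n=\Hom(\mathbb Z^n,\F)$. For a simplex of $\Gamma$ or a face of $\Delta$, say $\sigma$, let $T(\sigma)$ be the lattice of integer vectors parallel to $\sigma$, and $\sigma^\perp\subset\mathcal Q^n$ its annihilator.

\begin{defi}
A \emph{real phase structure} $\E$ assigns to each $k$-simplex $\gamma$ a coset $\E(\gamma)$ of $\gamma^\perp$, subject to the \emph{parity condition}: for every $(k+1)$-simplex $\rho$, each orthant lies in $\E(\gamma)$ for an even number of $\gamma\subset\rho$.
\end{defi}

Set $\E(\sigma)=\bigcup_{\gamma\subset\sigma}\E(\gamma)$. Take a copy $s(\Delta)$ of $\Delta$ for each orthant $s$. In its barycentric subdivision, consider the full subcomplex on the barycenters of the simplices $\sigma$ with $s\in\E(\sigma)$. Now identify the copies $s(F)$ and $s'(F)$ of a face $F$ of $\Delta$ whenever $s-s'\in F^\perp$. The union of these subcomplexes is the T-manifold $X$.

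\subsection{Locally constant functions}

Let $L$ be the space of locally constant functions $X\to\F$, so that $\dim L=b_0(X)$. For $s\in\E(\sigma)$ the set $X\cap s(\sigma)$ is connected. Hence $\phi\in L$ defines functions $\phi_\sigma\colon\E(\sigma)\to\F$. They are compatible with restriction to faces, and the $\phi_\tau$ determine $\phi$. Put
\[ z_\gamma(\phi)=\sum_{s\in\E(\gamma)}\phi_\gamma(s).\]
If $\sigma$ lies in a facet $F$ of $\Delta$, then $\phi_\sigma$ is invariant under translation by the non-zero element of $F^\perp$. In particular, $z_\gamma=0$ unless $\gamma$ is interior.

\section{Local structure of a T-manifold}

\subsection{Functions on the chambers of an arrangement}

An \emph{arrangement} means a simple arrangement of pseudohyperplanes in a real projective space, that is, a uniform oriented matroid \cite{OM}. We call its members hyperplanes, and its faces are closed. The \emph{walls} of a chamber are the hyperplanes supporting its facets.

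Consider $N\ge r+1$ hyperplanes in $\mathbb RP^r$, where $1\le r\le m+1$. Let $\psi$ be a function on the chambers, with values in a field of characteristic $2$. For a face $G$, let $j_G(\psi)$ be the sum of $\psi$ over the chambers containing $G$.

\begin{lemma}\label{arr}
\begin{enumerate}
\item There are $\binom ri\binom Nr+O(N^{r-1})$ faces of codimension $i$.
\item Let $\mathcal F$ be a family of flats, closed under passing to smaller flats. Among the functions with $j_v=0$ for all vertices $v\in\mathcal F$, those with $j_G=0$ for all faces $G$ lying in a flat of $\mathcal F$ form a subspace of codimension at most $\sum_{i<r}\binom Ni$.
\item The map $\psi\mapsto(j_v(\psi))_v$, where $v$ runs over all vertices, has a kernel of dimension at most $\sum_{i<r}\binom Ni$ and a cokernel of dimension $O(N^{r-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of chambers is $\sum_{i\le r}\binom{N-1}{i}$. Applying this in each flat gives (1).

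If two chambers $G,G'$ of a flat share a facet $G''$, then $j_G+j_{G'}=j_{G''}$. So once $j$ vanishes on all smaller flats, it is constant on the chambers of the flat, and one linear condition makes it vanish. Treating the flats by increasing dimension proves (2). Taking for $\mathcal F$ all flats, including $\mathbb RP^r$, bounds the kernel in (3). The cokernel is then bounded by (1).
\end{proof}

\subsection{The coloured arrangement of a simplex}

By \cite{RRS} (see also \cite[Section 3]{Pas}), the restriction of $\E$ to $\tau$ is described by an arrangement $\A_\tau$ in $\mathbb RP^m$, with one hyperplane $H_a$ for each $a\in\tau$. Its faces with support $\sigma\subset\tau$ have the sign vectors $\pm((-1)^{s(a)})_{a\in\sigma}$, for $s\in\E(\sigma)$. Thus the chambers are the orthants $s\in\E(\tau)$, and the vertices are the $k$-simplices $\gamma\subset\tau$. The chambers around $\gamma$ form the set $\E(\gamma)$, so $j_\gamma(\phi_\tau)=z_\gamma(\phi)$.

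If the facet $\tau\setminus a$ is interior, the other $n$-simplex containing it is $(\tau\setminus a)\cup a^*$ for some lattice point $a^*$. We then say that $H_a$ is \emph{interior} and has \emph{colour} $a^*$. Every other hyperplane receives a colour of its own. Let $\A_\tau^\circ$ be the arrangement of interior hyperplanes. The function $\phi_\tau$ does not change across the other hyperplanes, so it is also a function on the chambers of $\A^\circ_\tau$.

\begin{defi}
A set of hyperplanes is \emph{pure} if they all have the same colour, and \emph{mixed} otherwise. These words apply to a vertex or a flat through the hyperplanes containing it, and to a chamber through its walls.
\end{defi}

\subsection{The fan of a $k$-simplex}

The star of an interior simplex $\sigma$ projects to a complete unimodular fan in $\mathbb Z^n/T(\sigma)$. Let $Z_\sigma$ be its smooth complete toric variety \cite{Ful}.

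Suppose $m\ge2$. A vertex $\gamma$ of $\A_\tau$ is pure if and only if the link of $\gamma$ in $\Gamma$ is the boundary of an $m$-simplex, that is, $Z_\gamma=\mathbb CP^m$. In particular, purity does not depend on $\tau$.

\begin{defi}
An interior $k$-simplex $\gamma$ is \emph{spin} if some $s\in\gamma^\perp$ takes the value $1$ on all primitive ray generators of its fan. Equivalently, $c_1(Z_\gamma)=0$ modulo $2$. We write $\mathcal N$ for the set of interior $k$-simplices that are not spin.
\end{defi}

A pure $k$-simplex is spin exactly when $m$ is odd.

\section{Bounds for T-curves and in even dimension}

\subsection{T-curves}

We prove the first part of Theorem \ref{explicit}, which gives the upper bound of Theorem \ref{main} for $m=1$. If $V\le2$, then $X$ is connected, so suppose $V\ge3$.

Each $\A^\circ_\tau$ is a non-empty set of points dividing a circle into as many arcs. A component of $X$ is a cyclic sequence of such arcs, in which consecutive arcs belong to adjacent simplices. It has at least three arcs: otherwise two simplices would have their common facet as only interior facet, and $V=2$. If it has exactly three, their simplices are pairwise adjacent. This forces the two ends of each arc to have the same colour.

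Give weight $1/t$ to each arc of a component with $t$ arcs. A simplex with at most $n$ arcs has total weight at most $n/3$. Suppose $\tau$ has $n+1$ arcs. The barycentric coordinate of $a^*$ at $a$ is negative, so the $a^*$ are not all equal. Hence at least two arcs are mixed, and $\tau$ has weight at most $\frac{n-1}{3}+\frac24=\frac{2n+1}{6}$. \qed

\subsection{A quadratic relation}

In the rest of this section and in Section \ref{sec:odd}, we assume $m\ge2$.

\begin{prop}\label{iso}
The map $L\to\F^{\mathcal N}$, $\phi\mapsto(z_\gamma(\phi))_{\gamma\in\mathcal N}$, has rank at most $|\mathcal N|/2$.
\end{prop}

\begin{proof}
A $(k+1)$-simplex $\rho$ containing an interior $\gamma$ defines a primitive ray generator $u_{\rho/\gamma}\in\mathbb Z^n/T(\gamma)$. Call a family of weights $w_\rho\in\overline{\mathbb F}_2$ \emph{balanced} if $\sum_{\rho\supset\gamma}w_\rho u_{\rho/\gamma}=0$ for every interior $\gamma$. Put $A_\gamma(w)=\sum_{\rho\supset\gamma}w_\rho$. If $\gamma$ is spin, $A_\gamma$ vanishes on balanced weights.

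We claim that it does not when $\gamma\in\mathcal N$. A function $\nu\colon\Delta\cap\mathbb Z^n\to\mathbb Z$ defines a divisor class $D_\nu$ on each $Z_\sigma$: subtract from $\nu$ an integral affine function equal to it on $\sigma$, and use the values on the link as coefficients. These classes are compatible with the inclusions $Z_\rho\subset Z_\gamma$, and every divisor class of $Z_\gamma$ has this form. Let $w_\rho$ be the intersection number $D_{\nu_1}\cdots D_{\nu_{m-1}}$ on $Z_\rho$, reduced modulo $2$, and let $w_\rho=0$ if $\rho\subset\partial\Delta$. The linear equivalences between toric divisors show that $w$ is balanced, and
\[ A_\gamma(w)=c_1(Z_\gamma)\cdot D_{\nu_1}\cdots D_{\nu_{m-1}}.\]
The ring $H^*(Z_\gamma;\F)$ is generated by divisors and satisfies Poincar\'e duality, which proves the claim. As $\overline{\mathbb F}_2$ is infinite, we can fix a balanced $w$ with $A_\gamma(w)\ne0$ for all $\gamma\in\mathcal N$.

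Let $\phi,\phi'\in L$. For a coset $B\subset\E(\rho)$ of $\rho^\perp$, write $\phi(B)=\sum_{s\in B}\phi_\rho(s)$. For $\gamma\subset\rho$, the set $\E(\gamma)$ is the union of two such cosets $B_0,B_1$. Put
\[ P(\gamma,\rho)=\phi(B_0)\phi'(B_0)+\phi(B_1)\phi'(B_1).\]
The parity condition gives $\sum_{\gamma\subset\rho}P(\gamma,\rho)=0$.

If $\gamma\subset\partial\Delta$, then $z_\gamma=0$ and so $P(\gamma,\rho)=0$. If $\gamma$ is interior, choose $s_0\in\E(\gamma)$ and consider the linear form
\[ \mu(u)=\sum_{s\in\E(\gamma)}\phi_\gamma(s)\,(s-s_0)(u)\]
on $\mathbb Z^n/T(\gamma)$. Put $z=z_\gamma(\phi)$, and define $\mu',z'$ from $\phi'$ in the same way. With $u=u_{\rho/\gamma}$ and $s_0\in B_0$, we have $\phi(B_1)=\mu(u)$ and $\phi(B_0)=\mu(u)+z$. Therefore
\[ P(\gamma,\rho)=zz'+z\mu'(u)+z'\mu(u).\]
Multiply by $w_\rho$ and sum over all pairs $\gamma\subset\rho$. The last two terms disappear by balancing, and we obtain
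\[ \sum_{\gamma\in\mathcal N}A_\gamma(w)\,z_\gamma(\phi)\,z_\gamma(\phi')=0.\]
So the image of $L$ spans a totally isotropic subspace for a non-degenerate bilinear form on $\overline{\mathbb F}_2^{\mathcal N}$.
\end{proof}

\subsection{Ordering the simplices at random}

Give the lattice points independent weights $\omega(a)$, uniform in $[0,1]$. An interior hyperplane $H_a$ of $\A_\tau$ is \emph{ascending} if $\omega(a)<\omega(a^*)$. A set of interior hyperplanes whose colours have multiplicities $f_1,f_2,\dots$ is entirely ascending with probability $\prod_i(f_i+1)^{-1}$. For a mixed set of at least $m+1$ hyperplanes, we have
\begin{equation}\label{prob}
\prod_i\frac1{f_i+1}\le\frac{1}{2(m+1)}.
\end{equation}

Let $L_0$ be the kernel of the map of Proposition \ref{iso}, and let $W_\tau=\{\phi_\tau\mid\phi\in L_0\}$. Let $W_\tau^\omega\subset W_\tau$ consist of the functions vanishing on every chamber of $\A_\tau^\circ$ that has a non-ascending wall.

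\begin{lemma}\label{morse}
We have $b_0(X)\le\frac12|\mathcal N|+\sum_\tau\mathbb E[\dim W_\tau^\omega]$.
\end{lemma}

\begin{proof}
Order the $n$-simplices by increasing total weight. The neighbour of $\tau$ across a non-ascending interior hyperplane comes before $\tau$. So if $\phi\in L_0$ vanishes on all simplices before $\tau$, then $\phi_\tau\in W_\tau^\omega$. This gives $\dim L_0\le\sum_\tau\dim W^\omega_\tau$, and we conclude by Proposition \ref{iso}.
\end{proof}

Let $p_\tau$ be the number of spin $k$-simplices in $\tau$. They are vertices of $\A_\tau^\circ$, and at every other vertex $v$ the form $j_v$ vanishes on $W_\tau$.

\begin{proof}[Proof of the upper bound in Theorem \ref{main} for even $m$]
We claim that
\[ \mathbb E[\dim W^\omega_\tau]\le\frac{p_\tau}{2(m+1)}+O(n^{m-1}).\]
This is clear if $\A_\tau^\circ$ has at most $m$ hyperplanes. Otherwise Lemma \ref{arr} gives $\dim W_\tau\le p_\tau+O(n^{m-1})$. Consider the evaluations at the chambers of $\A_\tau^\circ$ containing a spin vertex, and choose among them a basis of their span in $W_\tau^*$. All $j_v$ vanish on their common kernel, which thus has dimension $O(n^{m-1})$. Up to this error, $\dim W^\omega_\tau$ is at most the number of chosen chambers whose walls are all ascending. Spin vertices are mixed because $m$ is even, so \eqref{prob} proves the claim.

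Since $\ell(\gamma)\ge m+1$ for $\gamma\in\mathcal N$, Lemma \ref{morse} and \eqref{corners} give
\[ b_0(X)\le\frac{1}{2(m+1)}\binom{n+1}{m}V+O(n^{m-1})V.\qedhere\]
\end{proof}

\subsection{T-surfaces}

For $m=2$ we can do better. Let $f^\circ$ be the number of interior $(n-2)$-simplices.

\begin{prop}\label{surf}
Every T-surface satisfies $b_0(X)\le\frac12f^\circ+\frac{n+5}{8}V$.
\end{prop}

\begin{proof}
A smooth complete toric surface with three rays, or with at least five, contains a curve of self-intersection $\pm1$. Hence $\ell(\gamma)=4$ when $\gamma$ is spin. By Lemma \ref{morse}, it suffices to show that
\[ \mathbb E[\dim W_\tau^\omega]\le\frac{p_\tau}{8}+\max\Big(\frac{q+1}{8},1\Big),\]
where $q\le n+1$ is the number of lines of $\A_\tau^\circ$. These lines are all ascending with probability at most $1/(q+1)$. If $q\le3$, there are at most $q+1$ chambers and every line is a wall of each, so the inequality holds. Suppose $q\ge4$. Then no two triangular chambers share an edge.

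A chamber containing a spin vertex is \emph{special} if it is a triangle with a pure vertex, and \emph{ordinary} otherwise. The walls of an ordinary chamber have three different colours, or form a mixed set of at least four lines. In both cases they are all ascending with probability at most $1/8$.

Let $C$ be special, with pure vertex $H_a\cap H_{a'}$ and spin vertex $H_a\cap H_b$. Let $G$ be its edge on $H_a$. Let $G'$ be the next edge of $H_a$ beyond the pure vertex; it ends on a fourth line $H_x$. Suppose that $\psi\in W_\tau^\omega$ vanishes on all ordinary chambers and that $\psi(C)=1$. The other chamber containing $G$ is ordinary, so $j_G(\psi)=1$. The pure vertex is not spin, so $j_{G'}(\psi)=1$ as well. Thus $\psi$ is non-zero on a chamber with wall $H_x$, and $H_a,H_{a'},H_b,H_x$ are all ascending. This event also has probability at most $1/8$.

Choose ordinary chambers whose evaluations form a basis of the span of all ordinary evaluations in $W_\tau^*$. Complete it with special chambers to a basis of the span of the evaluations of both kinds. Say that $t$ chambers are chosen, and that their common kernel $W^0$ has dimension $\delta$. By the above, $W^0\cap W^\omega_\tau$ has expected codimension at most $t/8$ in $W_\tau^\omega$. Lemma \ref{arr} gives $\delta\le q+1$ and $t+\delta\le p_\tau+q+1$.

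For $\psi\in W^0$, the value $j_G(\psi)$ is constant along each line. If $\psi$ also vanishes on all chambers adjacent to some line, then $\psi=0$, because every other line crosses that one. So $W^0\cap W_\tau^\omega=0$ unless all lines are ascending. Finally,
\[ \mathbb E[\dim W^\omega_\tau]\le\frac t8+\frac{\delta}{q+1}\le\frac{p_\tau}{8}+\frac{q+1-\delta}{8}+\frac{\delta}{q+1},\]
which implies the required inequality.
\end{proof}

The second part of Theorem \ref{explicit} follows from Proposition \ref{surf} and the next lemma.

\begin{lemma}
If $\Delta$ is smooth, then $f^\circ\le\frac{(n+1)(3n-2)}{24}V$.
\end{lemma}

\begin{proof}
The star of any $(n-2)$-simplex $\gamma$ projects to a plane unimodular fan with $\ell(\gamma)$ maximal cones. Each interior ray generator $u$, with neighbours $u'$ and $u''$, satisfies $u'+u''=c_uu$ for an integer $c_u$. Let $\Lambda(\gamma)=\sum_uc_u$.

If $\gamma$ is interior, then $\Lambda(\gamma)=3\ell(\gamma)-12$ by \cite[Section 2.5]{Ful}. Otherwise, by smoothness of $\Delta$, the fan refines one unimodular cone, or a half-plane divided into two unimodular cones. These two fans have $\Lambda=0$. The refinement is a sequence of insertions of the sum of two adjacent generators, and each insertion increases $\Lambda$ by at most $3$. So $\Lambda(\gamma)\le3\ell(\gamma)-3$.

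An interior $(n-1)$-simplex $\sigma$ with link $\{a,a^*\}$ gives a relation $a+a^*=\sum_{v\in\sigma}c_vv$ with $\sum_v c_v=2$. Here $c_v$ is the contribution of $\sigma$ to $\Lambda(\sigma\setminus v)$. If $g_i$ is the number of $i$-simplices in $\partial\Delta$, we get
\[ (n+1)V-g_{n-1}=\sum_\gamma\Lambda(\gamma)\le3\binom{n+1}{2}V-12f^\circ-3g_{n-2}.\]
Since $2g_{n-2}=ng_{n-1}$, the lemma follows.
\end{proof}

\section{Bounds in odd dimension}\label{sec:odd}

In this section $m\ge3$ is odd, and $r=m+1=2e$. Pure simplices are now spin, so Proposition \ref{iso} says nothing about them. We first bound their contribution, and then combine two estimates for the mixed ones.

Say that $\gamma$ has \emph{type} $0$ if it is pure. It has \emph{type} $1$ if it is spin and its link is the suspension of the boundary of an $(m-1)$-simplex. All other $k$-simplices have \emph{type} $2$. Let $\eta_i$ be the sum of $\ell(\gamma)$ over the simplices of type $i$, and put
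\[ c=\frac{\binom re}{r\binom{r+1}{e}}=\frac{r+2}{2r(r+1)},\qquad
\kappa=\frac{\binom{m-1}{e-1}}{e\binom{r+1}{e}}=\frac{r+2}{4(r^2-1)}.\]
By \eqref{corners}, we have to show that $b_0(X)\le c(\eta_0+\eta_1+\eta_2)$ up to a negligible term.

\subsection{Blocks}

Suppose that at least $r$ hyperplanes of $\A_\tau$ have colour $b$. Put $K=\{b\}\cup\{a\mid a^*=b\}$ and $\beta=\tau\setminus K$. The simplices $\tau_a=\beta\cup(K\setminus a)$, for $a\in K$, all belong to $\Gamma$. We call this family a \emph{block}, and denote it by $K$. The hyperplanes of colour $a$ in $\A_{\tau_a}$ are exactly those indexed by $K\setminus a$. Let $\A_{\tau_a,K}$ be the arrangement they form.

\begin{lemma}
There is an arrangement $\B_K$ in $\mathbb RP^r$, indexed by $K$, whose restriction to the hyperplane indexed by $a$ is $\A_{\tau_a,K}$.
\end{lemma}

\begin{proof}
An $r$-subset $I\subset K$ gives a pure $k$-simplex $\gamma=\beta\cup(K\setminus I)$. It defines the pair of sign vectors $\pm((-1)^{s(a)})_{a\in K\setminus I}$, where $s\in\E(\gamma)$. To see that these are the cocircuits of a uniform oriented matroid, it suffices to check elimination for modular pairs \cite[Section 3.6]{OM}. Such a pair corresponds to subsets $I,I'$ with $r-1$ common elements. If $a$ is one of them, both sign vectors are cocircuits of $\A_{\tau_a,K}$, where elimination holds.
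\end{proof}

Let $\gamma$ be a vertex of $\B_K$. The $r$ ray generators of its fan have sum zero, and any $m$ of them form a basis. So $s\mapsto\pm((-1)^{s(a)})_{a\in K}$ identifies $\E(\gamma)$ with one of the two checkerboard classes of the $2^r$ chambers around $\gamma$. Extend $\phi_\gamma$ by zero to the other class. For a proper face $G\ni\gamma$ of $\B_K$, let $J_{G,\gamma}(\phi)$ be the sum of this extension over the chambers containing $G$. If $G$ lies in the hyperplane indexed by $a$, then
\begin{equation}\label{Jj}
J_{G,\gamma}(\phi)=j_{G'}(\phi_{\tau_a}),
\end{equation}
where $G'$ is the face of $\A_{\tau_a}$ of the same dimension with $\gamma\in G'\subset G$.

\begin{defi}
A subspace $L'\subset L$ is \emph{adapted} to $K$ if, for every face $G$ of $\B_K$ of codimension $e-1$ or $e$, the restriction of $J_{G,\gamma}$ to $L'$ does not depend on $\gamma\in G$. We then denote it by $J_G$.
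\end{defi}

\begin{prop}\label{block}
Let $L'$ be adapted to $K$, and let $h$ be the number of faces $F$ of codimension $e$ with $J_F\ne0$. The forms $z_\gamma$, for $\gamma$ a vertex of $\B_K$, have rank at most $h/\binom{r+1}{e}+O(|K|^m)$ on $L'$.
\end{prop}

We need some facts on face rings. Take vectors $\theta_a=(\theta_{a,0},\dots,\theta_{a,r})$ of independent indeterminates, for $a\in K$, and let $\K$ be the field they generate over $\F$. For a face $G$, let $x_G$ be the product of the variables $x_a$, and $\theta_G$ the exterior product of the $\theta_a$, over the hyperplanes containing $G$. Put $\lambda_i=\sum_a\theta_{a,i}x_a$.

The boundary of a chamber $C$ is dual to a simplicial $(r-1)$-sphere \cite[Section 4.3]{OM}. Let $\K[C]$ be its Stanley--Reisner ring, in which $x_a=0$ unless $a$ indexes a wall. Set $R_C=\K[C]/(\lambda_1,\dots,\lambda_r)$. We use two results.
\begin{itemize}
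\item Multiplication by $\lambda_0$ is injective from $R_C^{e-1}$ to $R_C^e$. This is the Lefschetz theorem of \cite{PP}. It is proved for $\sum_a x_a$ in \cite[Theorem 1.2]{KX}, and therefore holds for a generic linear form.
\item There is a linear form $\deg_C$ on $R_C^r$ whose value on a monomial is a sum over the vertices $v$ of $C$ lying on all hyperplanes occurring in the monomial. Each term depends only on $v$ and on the monomial. The value $\deg(x_v)$ is non-zero. This is Brion's formula \cite[Section 2]{KX}.
\end{itemize}

\begin{lemma}\label{small}
Consider the $\K$-valued functions $y$ on the faces of codimension $e-1$ of $\B_K$ such that $\sum_{G\subset C}y(G)x_G=0$ in $R_C$ for every chamber $C$. They form a space of dimension $O(|K|^m)$.
\end{lemma}

\begin{proof}
Let $Q$ be a flat of dimension $e-1$ and $E$ a chamber of $Q$. We have
\[ \sum_{C\supset E}\ \sum_{G\subset C}y(G)\deg_C(x_Ex_G)=0.\]
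If a hyperplane contains both $E$ and $G$, crossing it pairs the chambers containing $E\cup G$, and the terms of $G$ cancel. In the remaining non-zero terms, $E\cap G$ is a vertex $v$ and $C$ is determined by $G$. Moreover $G$ is a chamber of the flat $P_{v,Q}$ cut out by the hyperplanes that contain $v$ but not $Q$. Hence
\[ \sum_{v\in E}\deg(x_v)\,j_v(y|_{P_{v,Q}})=0.\]
This holds for every chamber $E$ of $Q$. By the cokernel bound of Lemma \ref{arr}, the vector $(j_v(y|_{P_{v,Q}}))_{v\in Q}$ lies in a fixed space of dimension $O(|K|^{e-2})$. There are $\binom{|K|}{e+1}$ flats $Q$. So $O(|K|^m)$ linear conditions ensure that $j_v(y|_P)=0$ for every flat $P$ of codimension $e-1$ and every vertex $v\in P$. By the kernel bound, this leaves $O(|K|^e)$ dimensions on each of the $\binom{|K|}{e-1}$ flats $P$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{block}]
Let $F$ be a face of codimension $e$ of a chamber $C$. It lies in $e$ faces $G\subset C$ of codimension $e-1$. A chamber that contains $F$ and is separated from $C$ by $t$ hyperplanes contains $e-t$ of them. The parity of $t$ is constant on a checkerboard class. Computing at a vertex of $F$, we find that, as linear forms on $L'$,
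\begin{equation}\label{local}
\sum_{F\subset G\subset C}J_G\ \text{ is equal to $0$ or to $J_F$.}
\end{equation}

Let $\Phi\in L'\otimes_{\F}\bigwedge^e(\K^{r+1})^*$, so that each $J_G(\Phi)$ is an alternating $e$-form. Impose the $h$ linear conditions $J_F(\Phi)(\theta_F)=0$. Put $y_i(G)=J_G(\Phi)(\theta_G\wedge\varepsilon_i)$, where $\varepsilon_0,\dots,\varepsilon_r$ is the standard basis. By \eqref{local}, in each ring $\K[C]$ we have
\[ \sum_{i=0}^r\lambda_i\sum_{G\subset C}y_i(G)x_G=\sum_{F\subset C}\ \sum_{F\subset G\subset C}J_G(\Phi)(\theta_F)\,x_F=0.\]
By the Lefschetz theorem, $y_0$ satisfies the hypothesis of Lemma \ref{small}. The indices $0,\dots,r$ play symmetric roles, so $O(|K|^m)$ further conditions on $\Phi$ make all the $y_i$ vanish.

Now let $\gamma$ be a vertex. The form $z_\gamma$ is the sum of the $J_G$ over the chambers $G\ni\gamma$ of any fixed flat of codimension $e-1$ through $\gamma$. So $z_\gamma(\Phi)$ vanishes on $\theta_G\wedge\varepsilon_i$ for all $G\ni\gamma$ and all $i$. These products span $\bigwedge^e\K^{r+1}$, since the $r$ vectors $\theta_a$ at $\gamma$ span a hyperplane. Thus $h+O(|K|^m)$ conditions force $z_\gamma(\Phi)=0$ for all $\gamma$. The map $\Phi\mapsto(z_\gamma(\Phi))_\gamma$ has $\binom{r+1}{e}$ times the rank that we want to bound.
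\end{proof}

\subsection{Cut chambers}

A face of $\A_{\tau,K}$ is \emph{cut} if it meets a hyperplane of $\A_\tau$ of another colour.

\begin{lemma}\label{cut}
Fix $\tau$, and consider the cut chambers $R$ of $\A_{\tau,K}$, for all blocks $K$ containing $\tau$. After discarding $O(n^{m-1})$ of them, one can attach to each $R$ a mixed vertex $v(R)$ of $\A_\tau$, and $\binom{m-1}{e-1}$ cut faces of $R$ of codimension $e-1$ containing $v(R)$, so that no vertex and no face is attached twice.
\end{lemma}

\begin{proof}
Fix $K$ and order the hyperplanes $H_b$ of other colours. On each $H_b\cong\mathbb RP^{m-1}$, consider the arrangement induced by $\A_{\tau,K}$. Use two of its hyperplanes as the hyperplane at infinity and the objective of an oriented matroid program \cite[Chapter 10]{OM}. This program is non-degenerate. Hence every face disjoint from these two hyperplanes has a unique optimal vertex, and distinct chambers have distinct optimal vertices.

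Given $R$, let $H_b$ be the first hyperplane cutting it. Discard $R$ if $R\cap H_b$ meets one of the two chosen hyperplanes. This removes $O(n|K|^{m-2})$ chambers for each $K$, so $O(n^{m-1})$ in total. Otherwise let $v(R)$ be the optimal vertex of $R\cap H_b$. It lies on $H_b$ and on $m-1\ge2$ hyperplanes of $\A_{\tau,K}$, so it determines $K$, $b$ and $R$.

Attach to $R$ all its faces $F$ of codimension $e-1$ containing $v(R)$. The first hyperplane cutting $F$ is $H_b$, and $v(R)$ is the optimal vertex of $F\cap H_b$. So $F$ determines $R$.
\end{proof}

For $i=1,2$, let $\zeta_i$ be the number of retained chambers $R$, over all $\tau$, such that $v(R)$ has type $i$. Then $\zeta_i\le\eta_i$.

\begin{coro}\label{cor}
Let $L'$ be adapted to all blocks, with $z_\gamma=0$ on $L'$ for all mixed $\gamma$. Suppose that, for $\zeta$ of the retained chambers, all attached faces $F$ have $J_F=0$. Then $\dim L'\le c\eta_0-\kappa\zeta$ up to a negligible term.
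\end{coro}

\begin{proof}
The blocks containing a given $\tau$ satisfy $\sum(|K|-1)\le n+1$, and a block has $|K|$ simplices. So $\sum_K|K|^m$ is negligible. The number of pure $\gamma$ that are not vertices of any $\B_K$ is $O(n)V$. The common kernel of all the $z_\gamma$ has negligible dimension by Lemma \ref{arr}.

It remains to add up the bounds of Proposition \ref{block}. Up to a negligible term, the $\B_K$ have $\binom re\eta_0/r$ faces of codimension $e$. Each of them appears in $e$ arrangements $\A_{\tau,K}$. So at least $\binom{m-1}{e-1}\zeta/e$ of them have $J_F=0$.
\end{proof}

\subsection{Two inequalities}

\begin{prop}\label{first}
Up to a negligible term,
\[ b_0(X)\le c\eta_0-\kappa(\zeta_1+\zeta_2)+\frac{\eta_1+\eta_2+\zeta_1+\zeta_2}{2r}.\]
\end{prop}

\begin{proof}
We view a chamber $s$ of $\A_\tau$ as the cell $X\cap s(\tau)$. Let $L'$ consist of the functions vanishing on all mixed chambers. If a chamber $R$ of $\A_{\tau,K}$ is not cut, it is a chamber of $\A_\tau$. If it is cut, every chamber of $\A_\tau$ in $R$ containing a vertex of $R$ is mixed. By \eqref{Jj}, $L'$ is adapted to all blocks, and $J_F=0$ for every cut face $F$. Corollary \ref{cor} gives $\dim L'\le c\eta_0-\kappa(\zeta_1+\zeta_2)$ up to a negligible term.

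Up to negligible terms, the $\A_\tau$ have $\eta_0+\eta_1+\eta_2$ chambers, of which $\eta_0-\zeta_1-\zeta_2$ are pure. It therefore suffices to show that, with a negligible number of exceptions, a component containing a mixed chamber contains at least $2r$ of them.

Order the lattice points, and let $a_0$ be the first vertex of $\tau$. Discard the components containing, for some $\tau$, a chamber with wall $H_{a_0}$. Their number is negligible. In any other component, crossing a wall does not change $a_0$. Label the chamber $s$ of $\A_\tau$ by the set of pairs $(a,s(a-a_0))$, $a\in\tau$. Crossing an interior wall $H_a$ in $X$ replaces the pair of $a$ by $(a^*,s(a^*-a_0))$. Crossing any other wall $H_a$ replaces $(a,\epsilon)$ by $(a,\epsilon+1)$. Give all pairs independent uniform weights, and give a chamber the total weight of its label.

A mixed chamber has a mixed vertex. Since $m\ge3$, it also has an edge lying in a mixed flat. The $m+1$ walls through the two ends of this edge form a mixed set. Each of them contains a mixed vertex of the chamber, so the chamber across it in $X$ is mixed too. By the computation \eqref{prob}, a given mixed chamber is the lightest mixed chamber of its component with probability at most $1/(2r)$. These probabilities add up to $1$ in each component, which proves the claim.
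\end{proof}

\begin{prop}\label{second}
If $m\ge5$, then up to a negligible term,
\[ b_0(X)\le c\eta_0-\kappa\zeta_1+\frac{\eta_1}{2m}+\frac{\eta_2}{3m-3}.\]
\end{prop}

\begin{proof}
The link of an interior mixed $\gamma$ is an $(m-1)$-sphere with at least $m+2$ vertices. With $m+2$ vertices, it is a join of two boundaries of simplices, and $\ell(\gamma)=(i+1)(m-i+1)$ for some $1\le i\le m/2$. With more vertices, the lower bound theorem \cite{Bar} gives $\ell(\gamma)\ge3m-1$. So $\ell(\gamma)\ge2m$ always, and $\ell(\gamma)\ge3m-3$ if $\gamma$ is spin of type $2$. All elements of $\mathcal N$ have type $2$. By Proposition \ref{iso}, the common kernel of the $z_\gamma$ with $\gamma$ mixed has codimension at most $\frac{\eta_1}{2m}+\frac{\eta_2}{3m-3}$ in $L$.

By Lemma \ref{arr}, this kernel has a subspace $L'$ of negligible codimension on which $j_G(\phi_\tau)=0$ for all $\tau$ and all faces $G$ in mixed flats. Let $G$ be a face of $\B_K$ of codimension at least $2$, seen in some $\A_{\tau,K}$. It is subdivided in $\A_\tau$ into faces $G'$, which are separated by faces in mixed flats. So $j_{G'}(\phi_\tau)$ is the same for all $G'$. Since $e-1\ge2$, \eqref{Jj} shows that $L'$ is adapted to all blocks.

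Let $\gamma$ have type $1$ and let $\phi\in L'$. We claim that $\phi_\gamma$ is an affine function on $\E(\gamma)$. Denote the ray generators by $u_1,\dots,u_m,w,w'$, where $w,w'$ are the suspension points. The sum $u_1+\dots+u_m$ is a multiple of $w$. It is an odd multiple, since $\gamma$ is spin and $m$ is odd. Thus the $u_i$ form a basis modulo $2$; let $t_1,\dots,t_m$ be the dual basis.

In the simplex with rays $w$ and $u_i$, $i\ne l$, crossing the hyperplane of $w$ translates the orthant by $t_l$. Crossing that of $u_i$ translates it by $t_i+t_l$. These two hyperplanes have different colours. Hence $\phi_\gamma$ has sum zero on every affine plane directed by $t_i$ and $t_l$. This holds for all $i\ne l$, which proves the claim.

If $F$ is attached to a chamber $R$ with $v(R)=\gamma$, we can compute $J_F(\phi)$ on a face $G'\subset F$ containing $\gamma$. It is the sum of $\phi_\gamma$ over an affine subspace of dimension $e-1\ge2$, so it is zero. Corollary \ref{cor} now applies with $\zeta=\zeta_1$.
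\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main} for odd $m\ge3$]
For $m=3$ we have $\kappa=\frac1{10}$ and $c=\frac3{20}=\frac18+(\frac18-\frac1{10})$. Proposition \ref{first} and $\zeta_i\le\eta_i$ give the result.

For $m\ge5$, add $2$ times the inequality of Proposition \ref{first} to $r-1$ times that of Proposition \ref{second}. Using $\kappa\ge\frac1{4r}$, we get, up to a negligible term,
\[ (r+1)b_0(X)\le(r+1)c\,\eta_0+\Big(\frac1r+\frac12\Big)\eta_1+\Big(\frac1r+\frac{r-1}{3(r-2)}\Big)\eta_2+\frac{\zeta_2}{2r}.\]
Here the term in $\zeta_1$ was dropped, since its coefficient $\frac1r-(r+1)\kappa$ is negative. For $r\ge6$ we have $\frac{r-1}{3(r-2)}+\frac1{2r}\le\frac12$. Since $\zeta_2\le\eta_2$ and $\frac1r+\frac12=(r+1)c$, the result follows.
\end{proof}

\section{Construction of T-manifolds with many components}

Because of the error terms in the statements, we may assume that $n$ is large compared to $m$.

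\subsection{A trigonometric arrangement}

Fix $r\le m+1$ and $M>r+1$. Consider the real-valued functions
\[ f(t)=\sum_{l=0}^{r+1}\alpha_l\exp\frac{\pi\mathrm i(r+1-2l)t}{M},\qquad \alpha_0\in\mathbb R\,\mathrm i^{r+1}\exp\frac{-\pi\mathrm i}{2M}.\]
They form a real vector space of dimension $r+1$. It contains
\[ f_x(t)=\prod_{i=0}^r\sin\frac{\pi(t-x_i)}{M}\]
if and only if $\sum_ix_i\equiv\frac12$ modulo $M$. Any element with $r+1$ zeros that are distinct modulo $M$ is a multiple of such a product. So the evaluations at $t=0,\dots,M-1$ define a simple arrangement $\mathcal T(r,M)$ in $\mathbb RP^r$.

Let $0\le p\le r$, and let $h=\{h_0,\dots,h_r\}\subset\{0,\dots,M-1\}$ have sum $-p$ modulo $M$. For each $p$, there are $\frac{M^r}{(r+1)!}+O(M^{r-1})$ such subsets. The functions $f_x$ with
\[ h_i\le x_i\le h_i+1,\qquad\sum_i(x_i-h_i)=p+\tfrac12\]
form a chamber $C_h$. In its interior, $\prod_{t=0}^{M-1}f_x(t)$ has the sign $(-1)^{\sum_i(h_i+1)}$. If $M$ is even, this sign depends only on the parity of $p$.

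\subsection{Optimality in Theorem \ref{main}}

Let $a_1,\dots,a_n$ be a basis of $\mathbb Z^n$, let $a_0=-\sum_{i\ge1}a_i$, and let $o$ be the origin. Let $\Delta$ be the convex hull of the $a_i$, triangulated by the cones from $o$. Then $V=n+1$.

Put $r=m+1$. We index $n+2$ linear forms $g_a$ on $\mathbb R^{r+1}$ by the lattice points of $\Delta$. If $n$ is even, we take the forms of $\mathcal T(r,n+2)$. If $n$ is odd, the $g_{a_i}$ are the forms of $\mathcal T(r,n+1)$ and $g_o$ is generic.

For a $k$-simplex $\gamma$, the $r$ forms $g_a$ with $a\notin\gamma$ vanish at a single point $v_\gamma\in\mathbb RP^r$. Let $\E(\gamma)$ be the set of orthants $s$ such that
\[ \big((-1)^{s(a)}\big)_{a\in\gamma}=\pm\big(\operatorname{sign}g_a(v_\gamma)\big)_{a\in\gamma}.\]
It is a coset of $\gamma^\perp$. The parity condition holds because an edge of the arrangement has two ends.

Consider the chambers $C_h$ with $p$ even, and discard the $O(n^m)$ of them that meet $\{g_o=0\}$. On the others, normalize the signs by $g_o>0$. Then $\prod_ig_{a_i}$ has the same sign on all of them. Replacing $g_{a_0}$ by its opposite from the start if necessary, we may assume that this sign is positive.

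Each remaining chamber then has the sign vector $((-1)^{s(a)})_a$ for a unique orthant $s$. We have $s\in\E(\gamma)$ exactly when $v_\gamma$ is a vertex of the chamber. This happens for some $\gamma$, and only for $\gamma\ni o$. So $X\cap s(\Delta)$ is non-empty and avoids the boundary of $s(\Delta)$. Distinct chambers therefore give distinct components. There are $\lceil m/2\rceil+1$ even values of $p$, so
\[ b_0(X)\ge\frac{\lceil m/2\rceil+1}{(m+2)!}\,n^{m+1}-O(n^m).\]
This completes the proof of Theorem \ref{main}. \qed

\subsection{Proof of Theorem \ref{proj}}

Identify $d\Delta_n$ with $\{d\ge x_1\ge\dots\ge x_n\ge0\}$, and triangulate it by the hyperplanes $x_i\in\mathbb Z$ and $x_i-x_j\in\mathbb Z$. Put $N=n+1$. The \emph{level} of a lattice point is the sum of its coordinates modulo $N$. Each $n$-simplex has one vertex $v_j$ of each level $j$, and $v_j^*=v_{j-1}+v_{j+1}-v_j$.

List the levels $0,\dots,N-1$ with the even ones first and then the odd ones, each in increasing order. Let $t_j\in\{0,\dots,N-1\}$ be the position of $j$ in this list. On every $n$-simplex, take the real phase structure whose arrangement is $\mathcal T(m,N)$, with $v_j$ corresponding to the evaluation at $t_j$. These structures agree on common faces, and define $X_d$.

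Consider the chambers $C_h$ with $p=0$ or $p=m$. Discard $h$ if one of its elements, or the difference of two distinct elements, is within $10$ of a multiple of $N/2$. There remain $\frac{2N^m}{(m+1)!}-O(N^{m-1})$ chambers. Each is a simplex, with walls at the positions $h_i$ if $p=0$, and $h_i+1$ if $p=m$.

Let $S$ be the set of levels of these walls. For $0<j<N-1$, the positions $t_{j-1}$ and $t_{j+1}$ are consecutive, and within $2$ of $t_j+N/2$ modulo $N$. Hence $S$ avoids $0$ and $N-1$, and contains no two consecutive levels. Moreover, for $j\in S$, the chamber has the same sign at $t_{j-1}$ and $t_{j+1}$.

Let $s$ be the orthant of this chamber in a simplex far from the boundary. For $j\in S$ we have $s(v_{j-1})=s(v_{j+1})$, so $s(v_j^*)=s(v_j)$. Crossing a wall thus leads to the same chamber $C_h$ in the adjacent simplex. The $m+1$ exchanges $v_j\leftrightarrow v_j^*$ are independent, so the component consists of exactly $2^{m+1}$ chambers. All but $o(d^n)$ of the $d^n$ simplices are far from the boundary, and the theorem follows. \qed

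\subsection{Concluding remarks}

\begin{Rem}
For even $n$, any $n$ primitive facet normals of the simplex of Section 6.2 form a basis modulo $2$. Its copies then glue to a space homeomorphic to $\mathbb RP^n$, although the simplex is not smooth.
\end{Rem}

\begin{Rem}
The optimality in Theorem \ref{main} is over all lattice polytopes. For $m\ge3$ and large dilations of a smooth polytope, \eqref{hodge} has the smaller leading term. Theorem \ref{proj} shows that this term cannot be improved by a factor greater than $m+1$.
\end{Rem}

\end{document}
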